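# Optimal time and index size for distance-sensitive predecessor search

Claude

*Autonomous unpublished manuscript*

## Abstract

Belazzougui, Boldi and Vigna showed that an index of $O(n\log w)$ bits on a sorted array of $n$ keys of $w$ bits supports predecessor search in time doubly logarithmic in several distance parameters. We improve all four of their bounds and prove matching lower bounds.

One index of $O(n\log w)$ bits attains the optimal query time, as a function of $n$, $w$ and the distance, for all their parameters at once. This includes finger search, which previously needed $O(nw^{\varepsilon})$ bits. Two of their time bounds can be attained with only $O(n)$ bits. For the other two, $\Omega(n\log w)$ bits are necessary.

The space lower bound also shows that monotone minimal perfect hashing with $o(\log w)$ query time needs $\Omega(n\log w)$ bits. With $O(\log w)$ query time, $O(n\log\log w)$ bits are known to suffice.

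## 1. Introduction

A set $S\subseteq[0,2^w)$ of $n$ integers is stored as a read-only sorted array. An *index* is any additional data. A query $x$ asks for $\operatorname{rank}(x)=|\{z\in S:z<x\}|$, which locates the predecessor $x^-<x$ and the successor $x^+\ge x$. If one of them does not exist, two comparisons answer the query, so we assume both exist.

Upper bounds are worst-case bounds on the $w$-bit word RAM with the usual C operations, including multiplication and division. They need no randomness assumption. Lower bounds are in the cell-probe model with $w$-bit cells. Logarithms are binary, $\log^+z=\log\max(1,z)$, and $\lg z=\log(2+z)$.

Let $d$ and $D$ be the smaller and the larger of $x-x^-$ and $x^+-x$. Let $\Delta_m$ and $\Delta_M$ be the smallest and the largest gap between consecutive keys. We consider five parameters:

- short distance: $\lambda_1=\log(1+d)$;
- long distance: $\lambda_2=\log^+\big(2^w/(nD)\big)$;
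- gap ratio: $\lambda_3=\log(\Delta_M/\Delta_m)$;
- finger distance: $\lambda_4=\log^+(|x-y|/D)$, if the query supplies the value of a key $y\in S$;
- scale error: $\lambda_5=|h-\log D|$, if the query supplies an arbitrary guess $h\in\{0,\dots,w\}$.

### Previous results

Bose et al. [6] obtained time $O(\lg\lambda_1)$ with superlinear space. Belazzougui, Boldi and Vigna [4] obtained time $O(\lg\lambda_r)$ for $r=1,2,3$ with an $O(n\log w)$-bit index. They obtained time $O(\lg\lambda_4)$ with $O(nw^\varepsilon)$ bits. (They state the long-distance bound with $w-\log D$; the universe reduction in their appendix gives $\lambda_2$.) Ehrhardt and Mulzer [10] later made the short-distance bound dynamic in linear space. To my knowledge, the static bounds of [4] have not been improved.

Pătraşcu and Thorup [16] determined the optimal worst-case time. Cohen et al. [7] matched it in probes with an $O(n\log w)$-bit index, at a cost of $O(\log w)$ extra operations. Domingues [9] matched it in time with $O(nw^\varepsilon)$ bits of redundancy. These bounds are not distance-sensitive.

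A *monotone minimal perfect hash function* (MMPHF) returns the ranks of members of $S$ without reading the array. Belazzougui et al. [3] gave one with $O(n\log w)$ bits and $O(1)$ time, and one with $O(n\log\log w)$ bits and $O(\log w)$ time. Assadi, Farach-Colton and Kuszmaul [2] proved that the smaller size is optimal when time is unrestricted; see also [15]. I know of no earlier lower bound showing that fast queries need more space.

### New results

Put $A(z)=\lg(z/\log w)$ and

$$
T(n,\lambda)=\min\left\{1+\log_w n,\ \frac{A(\lambda)}{\lg\big(A(\lambda)/A(\log n)\big)}\right\}\ \le\ \lg\frac{\lambda}{\log w}.
$$

**Theorem 1 (faster queries).** There is an index of $O(n\log w+w)$ bits that answers each query in time $O(T(n,\lambda))$, where $\lambda$ is the minimum of those $\lambda_1,\dots,\lambda_5$ that are defined. A query reads $O(1)$ array entries.

For example, when $d=w^{O(1)}$ the time drops from $O(\log\log w)$ to $O(1)$. When $\log n=\log^3w$ and $\lambda=2^{\sqrt{\log w}}$, it is smaller by a factor $\log\log w$ than the better of [4] and [16]. For finger search, the index also shrinks from $w^\varepsilon$ to $\log w$ bits per key.

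**Theorem 2 (smaller index).** For every integer $\tau\ge2$ there is an index of $O(n/\tau+w\log\log w)$ bits with query time $O(\log(\tau+\min(\lambda_2,\lambda_3)))$.

For constant $\tau$, this gives the long-distance and gap-ratio times of [4] with a factor $\log w$ less space per key.

**Theorem 3 (the time is optimal).** Let $n,\lambda\ge2$ be integers with $\lambda+\log n\le w$, and let $r\in\{1,\dots,5\}$. Every structure of $O(n)$ words with deterministic queries needs $\Omega(T(n,\lambda))-O(1)$ probes on some $n$-key set and some query with $\lambda_r\le\lambda$.

**Theorem 4 (the space is optimal).** Let

$$H=\log\frac{\min(\log n,\ w-\log n)}{\log w}$$

exceed a suitable absolute constant. Suppose an $s$-bit index returns the rank of each $x\in S$ with probability at least $1/2$. Suppose it uses at most $H/32$ probes, of which at most $q$ go to the array. Then $s=\Omega(nH/(q+1))$, even with free shared randomness.

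Fix $\varepsilon>0$ and let $2^{w^\varepsilon}\le n\le2^{w-w^\varepsilon}$. This range includes polynomial universes, and in it $H=\Theta(\log w)$. Theorem 4 then has two consequences.

1. Any index whose query time is bounded by a function of $\lambda_1$, or of $\lambda_4$, needs $\Omega(n\log w)$ bits. Indeed, it ranks a member $y$ in constant time, by querying $y$, or by querying $y+1$ with finger $y$.
2. Any MMPHF with $o(\log w)$ query time needs $\Omega(n\log w)$ bits (take $q=0$). So the fast MMPHF of [3] has optimal size, and the small one has optimal time.

## 2. Cited tools

**(F1)** Static dictionaries take linear space and constant time [13]. Fusion trees take linear space and answer rank queries in time $O(1+\log_wn)$. Most significant bits (msb) and fieldwise comparisons of packed words take constant time [14].

**(F2)** A function from $N$ keys of $O(w)$ bits to $r$-bit values can be stored in $O(N(r+1)+w)$ bits and evaluated in constant time. Its output outside the domain is arbitrary. This follows from minimal perfect hashing [18].

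**(F3)** For $N$ keys of $\ell\le w$ bits and $O(N)$ words of space, the optimal predecessor time is

$$
\Theta\left(\min\left\{1+\log_wN,\ A(\ell-\log N),\ \frac{A(\ell)}{\lg(A(\ell)/A(\log N))}\right\}\right).
$$

The upper bound holds on the word RAM, and the lower bound holds for deterministic cell-probe queries [16]. (The remaining branch of the trade-off in [16] is dominated at linear space.) In particular, time $O(T(N,\ell))$ is attainable.

**(F4)** A set of $N$ keys from a universe of size $U\le 2^w$ can be stored in $O(N\lg(U/N)+w)$ bits so that the predecessor and its rank are found in time $O(\lg\lg(U/N))$ [5, appendix]. A bit vector supports constant-time select with a linear number of bits.

We assume that $w$ exceeds a suitable constant. For bounded $w$ the upper bounds are trivial.

## 3. Constant-time rank in a small set

We need a blind-trie search [1, 11] that takes constant *time* with only $O(\log w)$ bits per key. A fusion node stores a $w$-bit mask, which is too large. We rebuild a sufficient mask from residues at query time.

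**Lemma 5.** A sorted array of $m\le w^2$ keys has an index of $O(m\log w+w)$ bits that answers rank queries in constant time.

*Proof.* Let $k=\lfloor w^{1/50}\rfloor$. It suffices to handle $m\le k$ keys with $O(k\log w)$ bits, given $O(1)$ shared word constants. A $k$-ary search tree of constant depth then proves the lemma.

*Primitives.* Let $K=\lfloor w^{1/4}\rfloor$ and $F=2K$. A *vector* has at most $K$ fields of $F$ bits, each holding an $O(\log w)$-bit number. Multiplication by $(2^{ab}-1)/(2^a-1)$ makes $b$ copies of a string at stride $a$, in constant time if $ab=O(w)$. The following operations take constant time.

- *Unpack* a list of $f$-bit numbers, of total length at most $F-f$, into a vector. Copy the list at stride $F-f$ and keep the low $f$ bits of each field.
- *Pack* a 0/1 vector into consecutive bits. Reduce it modulo $2^{F-1}-1$.
- *Count.* Let $\varphi(a,b)$ be a fixed Boolean combination of comparisons among $a$, $b$, and the $a$-th and $b$-th entries of $O(1)$ vectors. We can compute the vector $(|\{b:\varphi(a,b)\}|)_a$ as follows. Pad the vectors indexed by $a$ to length $K$ and repeat them $K+1$ times. Pad those indexed by $b$ to length $K+1$ and repeat them $K$ times. Every pair $(a,b)$ is now aligned exactly once, within $O(w^{3/4})$ bits. Evaluate $\varphi$ fieldwise, making it false on padding, and reduce modulo $2^{KF}-1$.

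*Stored data.* Let the keys be $y_0<\dots<y_{m-1}$ and put $p_a=\operatorname{msb}(y_a\oplus y_{a+1})$. In the compacted trie, the node separating $y_a$ from $y_{a+1}$ tests bit $p_a$. Let its leaves be $l_a,\dots,r_a$.

Fix five distinct primes $q_1,\dots,q_5\in[w^{1/5},2w^{1/5}]$. Let $P$ be the set of positions $p<w$ such that, for every $j$, some $p_a$ is congruent to $p$ modulo $q_j$. Then $P$ contains every $p_a$, and $|P|\le k^5$ by the Chinese remainder theorem.

At most $k^{10}\log w\le w^{1/5}\log w$ primes divide a nonzero difference of elements of $P$. So there is a prime $q\in(K/2,K]$ modulo which the elements of $P$ are distinct. Store $m$, $q$, and the lists of $p_a$, $l_a$, $r_a$, $p_a\bmod q$ and $p_a\bmod q_j$. This takes $O(k\log w)$ bits.

*Query.* For each $j$, use Count and Pack to form the $q_j$-bit indicator of $\{p_a\bmod q_j\}_a$, and repeat it to length $w$. The AND of these five words with $x$ keeps exactly the bits of $x$ in $P$.

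Reduce the result modulo $2^q-1$. Bit $p\in P$ moves to position $p\bmod q$. There are no collisions, and the sum is less than $2^q-1$ because $|P|<q$. Unpack and Count now give the vector of bits $x[p_a]$.

Blind descent in the trie ends at the unique leaf $i$ for which no $a$ satisfies both $l_a\le i\le r_a$ and $x[p_a]\ne\mathbf 1[i>a]$. Find $i$ by Count and msb, and read $y_i$. Among all keys, it has a longest common prefix with $x$.

If $x=y_i$, return $i$. Otherwise let $p=\operatorname{msb}(x\oplus y_i)$. The keys that agree with $y_i$ in all positions $\ge p$ form an interval $[l,r]$. Its ends are given by the nearest $a<i$ and the nearest $a\ge i$ with $p_a\ge p$, which fieldwise comparison and msb find. Return $l$ if $x<y_i$, and $r+1$ otherwise. ∎

## 4. Proof of Theorem 1

We use Willard's sampling and prefix dictionary [19], and locate a bucket from a stored prefix length as in [3]. Doubly exponential scales and the probing of neighbouring blocks come from [4, 6].

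### 4.1 Samples and blocks

Cut the array into buckets of $w^2$ consecutive keys and apply Lemma 5 to each. If $n\le w^2$ we are done. Otherwise, store explicitly the set $R$ of first keys of the buckets, called *samples*. Then $|R|\le2n/w^2$.

It remains to compute $\rho(x)=|\{z\in R:z<x\}|$ without reading the array. Any candidate value of $\rho(x)$ can be *tested* in constant time against two stored samples.

A *block of level $j$* is an aligned interval of length $2^j$. For $j\ge w$ it is the whole universe. Let $B_j(x)$ be the level-$j$ block containing $x$. A block is *heavy* if it contains a sample, and *light* otherwise.

A dictionary stores every heavy block $B$ of level at most $w$, together with two numbers:

- $\alpha(B)$, the number of samples to the left of $B$;
- $\beta(B)=\alpha(B)+|B\cap R|$.

It takes $O(w|R|)$ words, which is $O(n)$ bits. To *test $B$* means to test both numbers.

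For a light block $B$, let $e(B)$ be the level of its smallest heavy ancestor $B^*$. The half of $B^*$ containing $B$ is light. Hence $\rho$ is constant on $B$ and equals $\alpha(B^*)$ or $\beta(B^*)$.

### 4.2 Scales and windows

Let $k_0=2^{\lceil\log\log w\rceil}$ and $k_i=k_02^{2^i-1}$ for $i\le m$, where $m=O(\log\log w)$ is the first index with $k_m\ge w$. Each $k_i$ divides $k_{i+1}$. Write $\lceil v\rceil_i$ for $v$ rounded up to a multiple of $k_i$. Call $(i,j)$ *admissible* if $j$ is a positive multiple of $k_i$ and $j-k_i<w$.

For each admissible $(i,j)$ and each heavy level-$j$ block $B$, store a *window*. This is the structure (F3) on the heavy subblocks of $B$ of level $j-k_i$, whose names within $B$ have at most $k_i$ bits. A dictionary locates the windows.

The windows hold at most $|R|\sum_i\lceil w/k_i\rceil=O(w|R|)$ entries in total, so they take $O(n)$ bits. Searching one takes time $O(T(n,k_i))$.

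### 4.3 Registered blocks

A *seed* $(z,v)$ *registers* the pairs $(i,B_{\lceil v\rceil_i}(z))$ for $i=0,\dots,m$. Put $v_0=\max(1,w-\lceil\log n\rceil)$. We use $O(n)$ seeds:

- $(z,1)$ for every $z\in S$;
- $(z,u)$ and $(z',u)$ for consecutive keys $z<z'$, where $u$ is the bit length of $z'-z$;
- $(z,v_0)$ for every multiple $z$ of $2^{v_0}$ in the universe.

**Lemma 6.** With $O(n\log w)$ bits, $e(B)$ can be computed in constant time for every registered pair $(i,B)$ with $B$ light.

*Proof.* We extend the two-step lookup of [4]. If $B$ has level $j$, define the *parent* of $(i,B)$ as $(i+1,B')$, where $B'$ is the ancestor of $B$ of level $\lceil j\rceil_{i+1}$. The pairs of one seed form a chain of parents ending in the whole universe.

Call a light registered pair *terminal* if its parent is heavy. Each seed has at most one terminal pair. Using (F2), store $e$ for the terminal pairs in $O(n\log w)$ bits.

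For every light registered pair, store by (F2) the index $i^*$ of the terminal pair on its chain. This depends only on the pair, and costs $O(nm\log m)=O(n\log w)$ bits. The terminal block is the ancestor of $B$ of level $\lceil j\rceil_{i^*}$. It is light, so it has the same value of $e$ as $B$. ∎

### 4.4 One attempt

For admissible $(i,j)$, the procedure $\mathrm{Try}(i,j)$ sets $B=B_j(x)$ and $B'=B_{j-k_i}(x)$. It has three cases.

1. If $B'$ is heavy, test $B'$.
2. If $B'$ is light and $B$ is heavy, search the window of $B$ for $B'$. Return $\beta$ of the preceding heavy subblock, or $\alpha(B)$ if there is none.
3. If $B$ is light, let $C$ range over $B$ and its at most two neighbours of level $j$. If $C$ is heavy, test it. Otherwise apply Lemma 6 to $(i,C)$ and test the indicated ancestor of $C$. Meaningless results from unregistered pairs are ignored.

Case 2 always returns $\rho(x)$. Cases 1 and 3 take constant time and either return a verified answer or fail.

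Let $G=x^+-x^-$.

**Lemma 7.** Suppose $2^{j-k_i}\le G$. Suppose also that some block $C$ among $B$ and its neighbours is heavy or has $(i,C)$ registered. Then $\mathrm{Try}(i,j)$ succeeds.

*Proof.* In case 1, $B'$ is too short to contain both $x^-$ and $x^+$. If it omits $x^-$, it contains no key below $x$, so $\rho(x)=\alpha(B')$. If it omits $x^+$, then $\rho(x)=\beta(B')$.

In case 3, $B$ contains no sample. If $C$ is heavy, then $\rho(x)$ is $\alpha(C)$ or $\beta(C)$. If $C$ is light and registered, then $\rho$ is constant on $B\cup C$, and Lemma 6 leads to its value. ∎

### 4.5 The query

The query uses up to four *guesses* $g$: the number $v_0$, the bit length of $\Delta_m$, the bit length of $|x-y|$, and $h$. In rounds $i=0,1,\dots$ it calls $\mathrm{Try}(i,j)$ for $j=k_i$ and for

$$j\in\{\lceil g\rceil_i-k_i,\ \lceil g\rceil_i,\ \lceil g\rceil_i+k_i\}$$

for every guess $g$, skipping inadmissible pairs. It stops at the first success. If a finger is given, it first computes $\rho(y)$ by a query without a finger and tests that value. By (a) below, this takes constant time.

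Let $u$ be the bit length of $G$. Since $D\le G\le2D$, we have $\log D<u\le\log D+2$. For any $1\le v\le u$, the level $j=\lceil v\rceil_i$ is admissible and satisfies $2^{j-k_i}\le2^{u-1}\le G$. Lemma 7 therefore gives success in each of the following situations.

**(a)** *In round $i$, if $d<2^{k_i}$.* Take $v=1$. The nearest key $z$ lies in $B$ or a neighbour, and the seed $(z,1)$ registers that block. In particular, round $m$ always succeeds.

**(b)** *In round $i$, if $|g-u|\le k_i$ for some guess $g$.* Then $j=\lceil u\rceil_i$ is tried. Since $G<2^u$, the block $B_u(x)$ contains $x^-$ or $x^+$, so $(i,B)$ is registered.

**(c)** *In round 0, if $v_0\le u$.* Take $v=v_0$. A seed of the third kind registers $(0,B)$.

**(d)** *By round 0, if the bit length $g$ of $|x-y|$ is at most $u$.* If the test of $\rho(y)$ failed, some sample lies between $x$ and $y$, inclusive. For $v=g$, the block $B$ or a neighbour is then heavy.

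Now bound the errors of the guesses:

- if (c) does not apply, then $0<v_0-u\le\lambda_2$;
- the guess from $\Delta_m$ is within $\lambda_3+1$ of $u$;
- if (d) does not apply, the finger's guess is within $\lambda_4+1$ of $u$;
- $|h-u|\le\lambda_5+2$.

So the query ends no later than the first round with $k_i\ge\lambda+2$.

Since $k_i/k_0=2(k_{i-1}/k_0)^2$, the last round $i$ satisfies $A(k_i)=O(A(\lambda))$ and $i=O(\lg A(\lambda))$. At most one window is searched, because a window search ends the query.

For $b\ge1$, the function $a\mapsto a/\lg(a/b)$ on $a\ge 1$ is increasing, at most doubles when $a$ doubles, and is $\Omega(\lg a)$. The total time is therefore

$$O\big(A(\lambda)/\lg(A(\lambda)/A(\log n))\big).$$

Interleaving this search with a fusion-tree search on $R$ gives time $O(T(n,\lambda))$. The array is read only for the two initial comparisons and in the final use of Lemma 5. ∎

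## 5. Proof of Theorem 2

Subtract $\min S$ from keys and queries, and let $w'$ be the bit length of the largest key. Then $2^{w'}\le\min(2^w,2n\Delta_M)$ and $D\ge\Delta_m/2$. Hence

$$\mu:=\log^+\big(2^{w'}/(nD)\big)\le\min(\lambda_2,\lambda_3)+2.$$

Build one layer for each $\kappa=\tau,\tau^2,\tau^4,\dots$, up to the first $\kappa\ge w$. Its samples are the keys whose ranks are positive multiples of $\kappa^2$. Put $j=\max(0,w'-\lceil\log n\rceil-\kappa)$ and truncate each sample $z$ to $\lfloor z/2^j\rfloor$. The truncated values lie in a universe of size $U\le n2^{\kappa+1}$.

If $n<\kappa^2$, the layer is empty. Otherwise, pad the set of truncated values to size $\min(U,\lfloor n/\kappa^2\rfloor)$ and store it by (F4). Store the multiplicities in unary with select, using multiplicity zero for padding. The layer takes $O(n/\kappa+w)$ bits, and these sizes sum to the stated bound.

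A query visits the layers in order. In time $O(\log\kappa)$ it finds the number of samples to the left of $B_j(x)$, and the number to the left of or inside $B_j(x)$. It then binary searches the two corresponding runs of $O(\kappa^2)$ array entries and verifies the result.

Once $\kappa\ge\mu$, we have $2^j\le D\le G$. As in case 1 of Lemma 7, one of the two counts is then the number of samples below $x$, so the query succeeds. The costs grow geometrically and sum to $O(\log(\tau+\mu))$. ∎

## 6. Proof of Theorem 3

Let $N=2^{\lfloor\log n\rfloor-1}$ and $\ell=\lambda+\log N$. By (F3), predecessor search on $N$ keys of $\ell$ bits in linear space needs $\Omega(T(n,\lambda))$ probes.

Given such a set $Y$, add the $N$ multiples of $2^\lambda$ in $[0,2^\ell)$, and pad within that range to exactly $n$ keys. This is possible because $2N\le n<4N\le2^\ell$. Store with each key its predecessor in $Y$. A rank query on the new set then answers a query on $Y$ with $O(1)$ extra probes. Every nontrivial query has $d<2^\lambda$, which proves the case $r=1$.

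For the other cases, multiply keys and queries by $2^{w-\ell}$. All gaps and all values of $D$ now lie in $[2^{w-\ell},2^{w-\ell+\lambda}]$. Take $h=w-\ell$, and let $y$ be $x$ rounded down to a multiple of $2^{w-\ell+\lambda}$. Then $\lambda_2,\dots,\lambda_5\le\lambda$. ∎

## 7. Proof of Theorem 4

Ordinary predecessor lower bounds do not apply here, because members are easy to rank in linear space. We first construct disjoint intervals with the following property: a fast algorithm identifies the interval of a random point with probability only $2^{-\Omega(H)}$, *whatever its memory contains*. We then draw one key from each interval and count indexes.

The recursive distribution and the split into popular and unpopular cells follow the cell-probe elimination of Pătraşcu and Thorup [16, 17]. The new step is Lemma 8, which bounds the success probability by a binomial tail, simultaneously for all memory contents.

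### 7.1 Parameters

Let $L=\lfloor H/4\rfloor$. Then both $\log n$ and $w-\log n$ are at least $16^L\log w$. Let $\delta=1/w$, and let $\Gamma$ be the least power of two that is at least $w^7$. Define

$$N_0=2^{\lfloor\log n\rfloor},\qquad M=8N_0,\qquad \sigma_0=8,\qquad \ell_0=0,$$

and, for $1\le j\le L$,

$$
\sigma_j=(\Gamma\sigma_{j-1})^2,\quad N_j=\frac M{\sigma_j},\quad K_j=\frac{N_{j-1}}{N_j}=\Gamma\sqrt{\sigma_j},\quad \ell_j=2(\log K_j+\ell_{j-1}).
$$

We have $\log\sigma_j+2\log\Gamma=2^j(3+2\log\Gamma)\le15\cdot2^j\log w$. By induction, $\ell_j\le30j2^j\log w$. Since $L$ is large, all $N_j$ are powers of two, and

$$N_j\ge w^3,\qquad N_j2^{\ell_j}\le2^{w-1},\qquad M\le2^w. \tag{1}$$

### 7.2 The hard distribution

A random *0-instance* is a leaf with a uniformly random $w$-bit *colour*. Its only query is the empty string, and the answer is the colour.

A random *$j$-instance* consists of the following independent parts:

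- $K_j$ random $(j-1)$-instances, its children;
- a uniform *type* in $\{1,2\}$;
- a uniform string $r$ of $\ell_j/2$ bits.

To draw a query, choose a uniform child and draw a query of that child. Let $y$ be the child's number followed by that query, so $y$ has $\ell_j/2$ bits. For type 1 the query is $(y,b)$, where $b$ is a fresh uniform string of $\ell_j/2$ bits. For type 2 it is $(r,y)$. The answer is the child's answer.

A *$j$-forest* $\mathcal F$ consists of $N_j$ independent $j$-instances. Its random query is $(v,x)$, where $v$ is a uniform instance number and $x$ is drawn from instance $v$.

By induction, this distribution has a simple description. It picks one of the $N_0$ leaves uniformly, and then a uniform point of an interval belonging to that leaf. The intervals of different leaves are disjoint, and the answer is the leaf's colour.

### 7.3 The elimination lemma

Consider decision trees that adaptively probe a memory of $M$ cells and output a colour. A *$(j,t)$-scheme* $X$ assigns to each $(v,x)\in[N_j]\times\{0,1\}^{\ell_j}$ nonnegative weights, of total at most 1, on trees of depth at most $t$. A scheme does not depend on the forest. We use three quantities.

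- The *mass* $m(X)$ is the total weight, averaged over uniform $(v,x)$.
- For memory contents $C$, $\operatorname{val}(X,\mathcal F,C)$ is the expected weight of the trees that answer a random query of $\mathcal F$ correctly.
- $\operatorname{val}(X,\mathcal F)=\max_C\operatorname{val}(X,\mathcal F,C)$.

Put $p(j,t)=\Pr[\mathrm{Bin}(j,\tfrac12)<t]$ and $\epsilon_j=2\cdot8^j\delta$.

**Lemma 8.** For every $0\le j\le L$, every $t\ge0$ and every $(j,t)$-scheme $X$,

$$\Pr_{\mathcal F}\big[\operatorname{val}(X,\mathcal F)>p(j,t)\,m(X)+\epsilon_j\big]\le e^{-\delta^2N_j}.$$

*Proof.* If $t=0$, the memory is irrelevant. The value is an average of $N_j$ independent variables in $[0,1]$. Each has mean at most $2^{-w}\le\delta$, since colours are independent of query strings. Hoeffding's inequality gives the claim.

If $j=0$ and $t\ge1$, queries are uniform and $p(0,t)=1$, so the claim is trivial.

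Now let $j,t\ge1$ and use induction on $j$. Give every tree of depth zero a dummy probe. Put

$$\theta=\sigma_j^{-1/2},\qquad Z=M\theta=N_j/\theta.$$

Then $N_{j-1}=\Gamma Z$.

**Step 1: split the scheme.** Write $x=(a,b)$ in halves. Call a cell *popular for $(v,a)$* if the weight of the trees at $(v,a,b)$ that probe it first, averaged over $b$, is at least $\theta$. Each $(v,a)$ has at most $1/\theta$ popular cells.

Write $X=P+U$, where $P$ keeps the trees whose first probe is popular and $U$ keeps the others. Then $m(X)=m(P)+m(U)$.

**Step 2: expose the roots.** Reveal the type and the string $r_v$ of every instance $v$. The children form a $(j-1)$-forest $\mathcal F'$ that is independent of this information. Its queries can be written $(v,y)$, where $y$ has $\ell_j/2$ bits. For $Y\in\{P,U\}$, define $(j-1,t)$-schemes

$$
Y^1(v,y)=\mathbf 1[v\text{ has type }1]\ \mathbb E_b\,Y(v,y,b),\qquad
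Y^2(v,y)=\mathbf 1[v\text{ has type }2]\ Y(v,r_v,y).
$$

By the definition of the query distribution,

$$\operatorname{val}(X,\mathcal F)\le\sum_{Y\in\{P,U\}}\big(\operatorname{val}(Y^1,\mathcal F')+\operatorname{val}(Y^2,\mathcal F')\big). \tag{2}$$

Each $m(Y^i)$ is an average of $N_j$ independent variables in $[0,1]$ and has expectation $m(Y)/2$. So, except with probability $4e^{-2\delta^2N_j}$,

$$m(Y^i)\le m(Y)/2+\delta\quad\text{for all four schemes.} \tag{3}$$

Fix root data satisfying (3). We will replace each of $P^2$ and $U^1$ by a small family of schemes of depth $t-1$. Neither family will depend on $\mathcal F'$.

**Step 3: remove a probe from $P^2$.** All its first probes lie in a fixed set of at most $N_j/\theta=Z$ cells. For each assignment to these cells, hard-wire the result of the first probe.

This gives at most $2^{wZ}$ schemes of depth $t-1$ and mass $m(P^2)$. For every $\mathcal F'$, one of them has value at least $\operatorname{val}(P^2,\mathcal F')$.

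**Step 4: remove a probe from $U^1$.** For a query $\xi=(v,y)$, let $g_\xi(c)$ be the weight in $U^1$ of the trees that first probe cell $c$. By construction, $g_\xi(c)<\theta$.

Let $z=6w^3Z$. Call a sequence of cells $c_1,\dots,c_z$ *valid* if, for every $\xi$,

$$\frac Mz\sum_{i=1}^z g_\xi(c_i)\le\sum_cg_\xi(c)+\delta.$$

Given a valid sequence, multiply the weight of each tree by $\frac{M}{z(1+\delta)}$ times the number of occurrences of its first probe in the sequence. Then hard-wire the first probe according to an assignment to the listed cells.

Every query now has total weight at most 1. The result is therefore a scheme of depth $t-1$ and mass at most $m(U^1)+\delta$. There are at most $(M2^w)^z\le2^{2wz}$ such schemes.

We claim that, for every $\mathcal F'$, one of them has value at least $\operatorname{val}(U^1,\mathcal F')-2\delta$. Fix optimal contents $C$. Let $g'_\xi(c)\le g_\xi(c)$ count only the trees that answer $\xi$ correctly on $C$, with $g'_\xi=0$ if $\xi$ is not a possible query of $\mathcal F'$.

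Draw the $c_i$ independently and uniformly. For $f\in\{g_\xi,g'_\xi\}$, the variables $Mf(c_i)$ lie in $[0,Z]$ and have mean $\sum_cf(c)\le1$. Their variance is thus at most $Z$. By Bernstein's inequality, their average differs from its mean by more than $\delta$ with probability at most

$$2e^{-\delta^2z/(3Z)}=2e^{-2w}.$$

By (1) there are at most $2^w$ such functions $f$. So some sequence is accurate to within $\delta$ for all of them, and in particular it is valid. With the assignment taken from $C$, its scheme has value at least

$$\frac{\operatorname{val}(U^1,\mathcal F')-\delta}{1+\delta}\ge\operatorname{val}(U^1,\mathcal F')-2\delta.$$

This proves the claim.

**Step 5: apply induction.** Apply the induction hypothesis to $P^1$, to $U^2$, and to all schemes from Steps 3 and 4. There are at most $2+2^{wZ}+2^{12w^4Z}\le e^{12w^4Z}$ of them. Each violates its bound with probability at most $e^{-\delta^2\Gamma Z}\le e^{-w^5Z}$. Hence all the bounds hold except with probability at most $e^{-2\delta^2N_j}$.

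Suppose they all hold. Then each of $P$ and $U$ contributes to (2) one term of depth $t$ and one term of depth $t-1$. Using (3),

$$
\operatorname{val}(X,\mathcal F)\le\frac{p(j-1,t)+p(j-1,t-1)}2\,\big(m(P)+m(U)\big)+4\epsilon_{j-1}+7\delta.
$$

Here $4\delta$ comes from (3) and $3\delta$ from Step 4. The fraction equals $p(j,t)$, and $4\epsilon_{j-1}+7\delta=(8^j+7)\delta\le\epsilon_j$.

The total failure probability is at most $5e^{-2\delta^2N_j}$, which is at most $e^{-\delta^2N_j}$ by (1). ∎

### 7.4 From the lemma to index size

As in [2], we show that one fixed index serves very few random inputs. To handle array probes we hide a random subset of positions, a device from lower bounds for permutation inversion [8, 12].

Let $t\le H/32$ be the probe bound. We may assume $q\le t$, so $q+1\le t+1\le L/4$. We may also assume $s\le nw$, since otherwise there is nothing to prove.

**The input.** Draw an $L$-forest $\mathcal F$. Let $I_0,\dots,I_{N_0-1}$ be its leaf intervals from left to right. By (1) they lie below $2^{w-1}$.

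Draw $x_i\in I_i$ independently and uniformly. Let $S$ consist of these points and $n-N_0$ fixed keys that are at least $2^{w-1}$. Then $x_i$ has rank $i$.

By averaging, fix the shared randomness so that the expected number of correctly ranked $x_i$ is at least $N_0/2$. The query algorithm is now deterministic. On arbitrary memory contents, we stop it if it exceeds either probe bound or uses an illegal address.

**No memory helps on fresh points.** Say that a run *names* $i$ if it probes array position $i$ or outputs $i$. A run names at most $q+1$ numbers.

Lay out the index, the array and a table of $N_0$ colours in the $M$ cells. Define an $(L,t+1)$-scheme with $q+1$ trees per query, each of weight $1/(q+1)$. The $k$-th tree runs the algorithm, reads the colour-table entry at the $k$-th number named, and outputs it. If there is no such entry, it outputs zero.

Hoeffding's inequality gives $p(L,t+1)\le e^{-L/8}$. Since $w\ge16^L$, we also have $\epsilon_L\le2\cdot2^{-L}$. By Lemma 8 and (1), the scheme has value at most $3e^{-L/8}$, except with probability $e^{-w}$. Call $\mathcal F$ *good* if this bound holds.

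Fill the colour table with the true colours. For a good forest and for **all** contents of the index and the array, we obtain

$$\sum_{i<N_0}\ \Pr_{x\in I_i}[\text{the run on }x\text{ names }i]\ \le\ \mu:=3(q+1)e^{-L/8}N_0. \tag{4}$$

**Hiding part of the array.** Put each $i<N_0$ into a set $J$ independently with probability $1/(2(q+1))$. Call $i\in J$ *clean* if the true run on $x_i$ is correct and probes no array position in $J\setminus\{i\}$.

A correctly ranked $i$ is clean with probability at least $1/(4(q+1))$. Put $\kappa=N_0/(16(q+1))$. The number of clean indices has expectation at least $2\kappa$ and never exceeds $N_0$. Therefore

$$\Pr[\text{at least }\kappa\text{ indices are clean}]\ge\frac1{16(q+1)}. \tag{5}$$

Let $S^\circ$ be the array with the entries in $J$ replaced by zero. If $i$ is clean, then the run on $x_i$ with the true index and the array $S^\circ$ names $i$. Indeed, it agrees with the true run until it probes position $i$ or outputs $i$.

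**Counting indexes.** Condition on a good $\mathcal F$, on $J$, and on the keys outside $J$. This fixes $S^\circ$.

Fix any $s$-bit string as the index. For $i\in J$, the events "the run on $x_i$ with this index and $S^\circ$ names $i$" are independent, because each depends only on its own $x_i$. By (4) their probabilities sum to at most $\mu$. The probability that at least $\kappa$ of them occur is thus at most

$$
\frac{\mu^{\lceil\kappa\rceil}}{\lceil\kappa\rceil!}\le\big(48e\,(q+1)^2e^{-L/8}\big)^{\lceil\kappa\rceil}\le e^{-L\kappa/16}.
$$

The last step uses $q+1\le L/4$ and the fact that $L$ is large.

Take a union bound over the $2^s$ strings and compare with (5):

$$\frac1{16(q+1)}\le e^{-w}+2^se^{-L\kappa/16}.$$

Hence $s\ge L\kappa/16-O(\log L)=\Omega(nH/(q+1))$. ∎

## 8. Scope

All results are static, and preprocessing time has not been optimized. The time in Theorem 1 is optimal for deterministic queries and linear space throughout the range of Theorem 3. Its index size is proved optimal for $2^{w^\varepsilon}\le n\le2^{w-w^\varepsilon}$. I do not know whether the factor $1/(q+1)$ in Theorem 4 is needed when the number $q$ of array accesses is superconstant.
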